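# Dipolar Bosons in a Ring Trap: Droplet Threshold and Borromean Binding for Every Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive dipolar bosons in a ring trap form a quantum droplet when a contact attraction becomes strong enough. The critical attraction was recently computed for two to five particles by exact diagonalization. Here we bound the binding threshold from both sides in closed form for every particle number $N$. The bounds agree through the first two orders at strong dipolar coupling, uniformly in $N$ and in the ring radius. We then prove that the thresholds decrease strictly with $N$ whenever the dipolar strength is at least $6/5$ in trap units. In a straight waveguide, every $N\ge3$ therefore has a window of contact strengths in which $N$ bosons are bound although no smaller group is. At any weaker dipolar strength, we prove such Borromean binding for three particles and for all sufficiently large $N$.

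## I. Introduction

Dipolar Bose gases combine a tunable contact interaction (CI) with a long-range dipole-dipole interaction (DDI), and the competition between the two produces self-bound states [1]. In a tight waveguide or ring, dipoles placed side by side repel through a known effective potential [2,3]. Qin [4] recently added an attractive CI on a ring and found a transition from a Wigner crystal, through mixed states, to a quantum droplet (QD). Its position was obtained numerically for $N=2,\dots,5$, three DDI strengths and one radius.

The dependence of this transition on $N$ is tied to Borromean, or Brunnian, binding, in which a cluster is bound while all its subsystems are unbound. In three dimensions, such states have been studied numerically for small $N$ [5,6]. Hall–Post inequalities limit the width of the Borromean window [7], but they do not show that it is open. In two dimensions, an outer repulsive barrier can give Borromean trimers [8].

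In one dimension, Borromean trimers have been found numerically for two bosons and an impurity [9], and analytically for zero-range two- and three-body forces [10]. Pair potentials generate a three-body force near the two-body threshold [11]. Pricoupenko and Petrov [12] computed it to third order and found it attractive in examples with a repulsive tail. A weak three-body attraction binds [13], so their work suggests a Borromean trimer at weak coupling. We know of no corresponding result for arbitrary $N$.

In this work, we treat the Hamiltonian of Ref. [4] without truncation or perturbation theory. The upper bound on the threshold uses McGuire's soliton [14] as a trial state. The lower bound uses Barta's local-energy principle [15] and the standard two- and three-body terms of a Jastrow function [16]. The main new step is a convexity estimate of the three-body term that is exact through first order in the droplet size. The remaining relative uncertainty is of order $1/N$ at fixed DDI, which is small enough to separate consecutive thresholds.

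Section II defines the model. Section III derives the bounds and compares them with Ref. [4]. Section IV establishes Borromean binding, and Sec. V concludes.

## II. Model

We use units in which the mass, $\hbar$ and the transverse oscillator length equal one. On a ring of circumference $L=2\pi R$,

$$
H_N=-\frac12\sum_i\partial_i^2+g\sum_{i<j}U(s_{ij})-\gamma C,\qquad C=\sum_{i<j}\delta(x_i-x_j), \tag{1}
$$

$$
U(s)=\sqrt{2\pi}\,(1+s^2)e^{s^2/2}\operatorname{erfc}(s/\sqrt2)-2s .
$$

Here $r_{ij}\le\pi R$ is the arc distance and $s_{ij}=2R\sin(r_{ij}/2R)$ is the chord. The value $R=\infty$ denotes the line, where $s_{ij}=r_{ij}$. The couplings of Ref. [4] are $g_d=g$, $G_d=(N-1)g$ and $G_0=(N-1)\gamma/R$.

Let $E_N$ be the bottom of the spectrum. It is the same with or without Bose symmetry, so trial functions need not be symmetric. We define the binding threshold by

$$
\gamma_N=\sup\{\gamma:E_N\ge0\}.
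$$

The dipolar potential is a Laplace transform,

$$
U(x)=U_0\,\mathbb E\,e^{-tx},\qquad U_0=\sqrt{2\pi}, \tag{2}
$$

where $\mathbb E$ averages over the density $\sqrt{2/\pi}\,t^2e^{-t^2/2}$ on $t>0$. The first four moments of $t$ are $\alpha,3,4\alpha,15$, with

$$
\alpha=\sqrt{8/\pi}.
$$

Thus $U$ is decreasing and log-convex, $|U'|\le\alpha U$, $U\ge U_0e^{-\alpha x}$ and $\int_0^\infty U=2$.

We also need the sharper estimate

$$
U(x)\ge U_0\int_0^1e^{-(1+4v)y/3}\,dv,\qquad y=\alpha x. \tag{3}
$$

To prove it, substitute $t\to\theta t$ in Eq. (2). Jensen's inequality gives

$$
U/U_0\ge\theta^3e^{3(1-\theta^2)/2-\theta y}.
$$

Choose $\theta=1-d(y)\in(0,1]$ so that $y=3(1/\theta-\theta)$. The last expression then has logarithmic derivative $-1+d$. The integral in Eq. (3) has logarithmic derivative $-1+\ell$, where $\ell=\frac23\coth\frac{2y}3-\frac1y$. Both functions equal one at $y=0$, so it suffices to show $d\ge\ell$.

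The function $\ell$ obeys $\ell'+\ell^2+2\ell/y=4/9$. Using

$$
\frac{\theta^2}{1+\theta^2}\ge\frac12-\frac d2-\frac{d^2}4,\qquad \frac{\theta}{1+\theta}\ge\frac12-\frac d4-\frac{d^2}4,
$$

we find

$$
d'+d^2+\frac{2d}y=\frac{\theta^2}{3(1+\theta^2)}+d^2+\frac{2\theta}{3(1+\theta)}\ge\frac12-\frac d3+\frac{3d^2}4\ge\frac{25}{54}>\frac49 .
$$

Near zero, $d\simeq y/6$ exceeds $\ell\simeq4y/27$. At a first crossing we would have $d'>\ell'$, which is impossible. This proves Eq. (3).

## III. Threshold Results

Define

$$
\Lambda_N=\frac{12U_0}{\alpha^2}\frac{N^2g}{N+1},\qquad \frac{12U_0}{\alpha^2}=11.812\ldots,\qquad \nu=\frac{3N-1}{N+1}<3 .
$$

**Result 1.** *Let $N\ge2$, $3\le R\le\infty$ and $\Lambda_N\ge26+\nu^2$. Then $\gamma_N^-\le\gamma_N\le\gamma_N^+$, where*

$$
\gamma_N^-=\frac\alpha N\left(\sqrt{\Lambda_N+1-\nu^2}-1\right),\qquad 
\gamma_N^+=\frac\alpha N\left(\sqrt{\Lambda_N+1}-1\right). \tag{4}
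$$

The condition on $\Lambda_N$ holds for every $N$ when $G_d\ge3$, which covers all parameters of Ref. [4].

### A. Upper Bound

On the line, take $\Phi\propto e^{-\lambda S/2}$ with $S=\sum_{i<j}r_{ij}$, normalized in the relative coordinates. We have $|\nabla S|^2=N(N^2-1)/3$ and $\nabla^2S=4C$. Integration by parts gives

$$
\frac{\langle H_N\rangle}{\binom N2}=\frac{N+1}{12}(\lambda^2-2\gamma\lambda)+g\langle U(r_{12})\rangle . \tag{5}
$$

To control the pair distribution, let $h(0)=0$ and integrate the divergence of the field $\Phi^2\sum_j\operatorname{sgn}(x_i-x_j)h(r_{ij})$. With the particles labeled from left to right, this yields

$$
\sum_{i<j}\langle h'(r_{ij})\rangle=\lambda\sum_{i<j}(j-i)\langle h(r_{ij})\rangle
=\lambda\Big\langle\sum_{i<j}h(r_{ij})+\sum_{i<k<j}h(r_{ij})\Big\rangle .
$$

If $h$ is subadditive, each triple term is at most $[h(r_{ik})+h(r_{kj})+h(r_{ij})]/2$. Every pair belongs to $N-2$ triples. For a randomly chosen pair we therefore have

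$$
m\langle h'\rangle\le\langle h\rangle,\qquad m=\frac2{N\lambda}.
$$

The inequality reverses for superadditive $h$. Taking $h=1-e^{-tr}$, $r$ and $r^2$ gives

$$
\langle e^{-tr}\rangle\le\frac1{1+mt},\qquad\langle r\rangle=m,\qquad\langle r^2\rangle\le2m^2. \tag{6}
$$

On a ring, sum $\Phi^2$ over all translations of $x_2,\dots,x_N$ by multiples of $L$ and take the square root. The kinetic energy does not increase, by the Cauchy–Schwarz inequality, and $\langle C\rangle$ does not decrease. The repulsion is now evaluated at $s=2R|\sin(r/2R)|$. Convexity gives

$$
U(s)\le U(r)+U_0(1-s/r)\le U(r)+\frac{U_0r^2}{24R^2}.
$$

Set $\epsilon=\Lambda_N^{-1/2}\le1/5$ and $\gamma_0=\alpha/(N\epsilon)$, so that $gU_0=(N+1)\gamma_0^2/12$. Choose $\lambda=\gamma_0(1-2\epsilon)$ and write $\xi=t/\alpha-1\ge-1$. By Eqs. (5) and (6), the trial energy vanishes at a coupling $\gamma_{\rm tr}\ge\gamma_N$ with

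$$
\frac{\gamma_{\rm tr}}{\gamma_0}\le\frac12-\epsilon+\frac12\,\mathbb E\frac1{1+2\epsilon\xi}+\frac{\epsilon^2}{6\alpha^2R^2(1-2\epsilon)^3}.
$$

The last term is below $0.04\,\epsilon^2$. The variable $\xi$ has mean zero, and

$$
\mathbb E\xi^2=\tfrac{3\pi}8-1<0.18,\qquad \mathbb E\xi^3=2-\tfrac{5\pi}8>0,\qquad \mathbb E\xi^4=\tfrac{15\pi^2}{64}+\tfrac\pi4-3<0.1 .
$$

Inserting $(1+z)^{-1}=1-z+z^2-z^3+z^4/(1+z)$, we obtain

$$
\gamma_{\rm tr}/\gamma_0\le1-\epsilon+0.46\,\epsilon^2\le\sqrt{1+\epsilon^2}-\epsilon .
$$

This is the upper bound in Eq. (4).

### B. Lower Bound

Let $u\ge0$ be nonincreasing and Lipschitz, with $u(0)=\gamma/2$ and $u(r)=0$ for $r\ge\pi R$. Put $w(x)=-\operatorname{sgn}(x)u(|x|)$ for $|x|\le\pi R$, extended periodically, and let $A_i=\sum_{j\ne i}w(x_i-x_j)$. When we expand $\sum_i\|(\partial_i-A_i)\psi\|^2\ge0$, the jump of $w$ at the origin cancels the CI. As quadratic forms,

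$$
H_N\ge\sum_{i<j}\left[gU(s_{ij})+u'(r_{ij})-u(r_{ij})^2\right]-\sum_{i<j<k}\tau_{ijk}, \tag{7}
$$

where $\tau_{ijk}=w_{ij}w_{ik}+w_{ji}w_{jk}+w_{ki}w_{kj}$.

If a triple does not fit in a half ring, each of its particles sees the other two on opposite sides, and $\tau\le0$. Otherwise, let its successive gaps be $r$ and $r'$. With $u_1=u(r)$, $u_2=u(r')$ and $u_3=u(r+r')$,

$$
\tau=u_3^2-(u_1-u_3)(u_2-u_3)\le u_3^2 .
$$

In both cases,

$$
\tau_{ijk}\le\min\{u(r_{ij})^2,u(r_{jk})^2,u(r_{ik})^2\}. \tag{8}
$$

The outer distance $r+r'$ is exactly $3/2$ times the mean of the three distances. If $u$ is convex, Jensen's inequality therefore also bounds $\tau_{ijk}$ by the mean of $u(3r/2)^2$ over the three pairs. Hence $H_N\ge0$ provided that

$$
\mathcal R(r):=-u'(r)+u(r)^2+\frac{N-2}3\,u(3r/2)^2\le gU(s) \tag{9}
$$

for almost every arc distance $r$, with $s$ its chord. This reduces the $N$-body problem to an inequality in one variable.

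Take $\gamma=\gamma_N^-$ and $Y=N\gamma/\alpha$, so that $\Lambda_N=Y^2+2Y+\nu^2$. Define

$$
p=1-\frac{Y^2}{\Lambda_N},\qquad\sigma=\frac{3N}{N+1},\qquad b=\frac{1-2p}\sigma+\frac{4p}3=\frac{1+(\nu-1)p}{\sigma}.
$$

The hypothesis gives $Y\ge\sqrt{27}-1$, so $Y^2-2Y>9$ and $0<p<1/2$.

First consider the line and choose $u=\frac\gamma2e^{-by}$ with $y=\alpha r$. Then

$$
\frac{\mathcal R}{gU_0}=p_1e^{-by}+p_2e^{-2by}+p_3e^{-3by},
$$

where $p_2=(3-\sigma)(1-p)$, $p_3=(\sigma-2)(1-p)$ and

$$
p_1=\frac{2\sigma bY}{\Lambda_N}=p-\frac{[(\nu-2)Y-\nu^2]^2}{\Lambda_N^2}\le p .
$$

Let $k(v)$ equal $b$, $2b$ and $3b$ on consecutive subintervals of $[0,1]$ of lengths $p$, $p_2$ and $p_3$. Write $P=p+p_2$, $k_0(v)=(1+4v)/3$ and $D(v)=\int_0^v(k-k_0)$. Convexity of the exponential gives

$$
\int_0^1(e^{-k_0y}-e^{-ky})\,dv\ge y\left[D(p)(e^{-by}-e^{-2by})+D(P)(e^{-2by}-e^{-3by})+D(1)e^{-3by}\right].
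$$

By Eq. (3), condition (9) follows if these three values of $D$ are nonnegative. We check them at fixed $\sigma\in[2,3]$ for $0\le p\le1/2$.

* $D(p)=p(1-2p)(1/\sigma-1/3)\ge0$. The same formula shows $b\ge1/3$.
* $D(1)=b[\sigma-(\sigma-1)p]-1$ is concave in $p$. Its endpoint values are $0$ and $(\sigma-2)/3$.
* $D(P)=b(2P-p)-P(1+2P)/3$ is quadratic in $p$, with leading coefficient $(\frac43-\frac2\sigma)(2\sigma-5)-\frac23(\sigma-2)^2$. This is nonpositive, because $0<\frac43-\frac2\sigma\le\frac23$ and $2\sigma-5\le(\sigma-2)^2$. At $p=0$ the value is $P(2\sigma-3)(\sigma-2)/(3\sigma)\ge0$. At $p=1/2$ it is $(2P-1)(1-P)/3\ge0$.

This proves the lower bound on the line.

On a ring, replace the exponential beyond $r_1=\pi R-1/(b\alpha)$ by the positive part of its tangent, which reaches zero at $\pi R$. The new $u$ is convex and lies below the exponential, so $\mathcal R(r)\le gU(\min\{r,r_1\})$. Since $b\ge1/3$ and $R\ge3$, we have $r_1\ge2R$, and therefore $s\le\min\{r,r_1\}$. Condition (9) holds again, which completes the proof of Result 1.

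### C. Comparison with Exact Diagonalization

Reference [4] identifies the QD by a large peak of the pair correlation $g_2(0)=2L\langle C\rangle/N^2$, together with a drop of the condensate fraction. Under the hypotheses of Result 1, the exact ground state obeys

$$
g_2(0)\le\frac{2\pi g}{\gamma_N^--\gamma}\quad(0\le\gamma<\gamma_N^-),\qquad 
g_2(0)\ge\pi R\Big(1-\frac{\gamma_N^+}\gamma\Big)\quad(\gamma>\gamma_N^+). \tag{10}
$$

For the first inequality, positivity at $\gamma_N^-$ gives $(\gamma_N^--\gamma)\langle C\rangle\le E_N$. A constant trial function and $s\ge2r/\pi$ give $E_N\le\binom N2\,2\pi g/L$. For the second, Sec. III A gives

$$
\gamma\langle C\rangle\ge-E_N\ge\frac{\lambda N(N^2-1)}{12}(\gamma-\gamma_N^+),\qquad N\lambda\ge3\alpha .
$$

As the ring grows, the peak thus stays bounded below the interval (4) and diverges above it.

Table I evaluates Eq. (4) at the parameters of Ref. [4]. The upper expression reproduces all twelve diagonalization values within 3%, with no fitted parameter.

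**Table I.** Bounds on $(N-1)\gamma_N/R$ at $R=3$. Parentheses give the transition points of Ref. [4], with its mean-field values in the last row.

| $N$ | $G_d=3$ | $G_d=4$ | $G_d=5$ |
|---|---|---|---|
| 2 | 1.527–1.581 (1.58) | 1.815–1.862 (1.90) | 2.067–2.109 (2.17) |
| 3 | 1.799–1.912 (1.89) | 2.157–2.255 (2.25) | 2.470–2.558 (2.58) |
| 4 | 1.926–2.086 (2.05) | 2.323–2.461 (2.44) | 2.670–2.793 (2.80) |
| 5 | 1.999–2.195 (2.16) | 2.422–2.590 (2.60) | 2.789–2.939 (2.96) |
| $\infty$ | 2.254–2.679 (2.53) | 2.801–3.163 (3.00) | 3.269–3.590 (3.42) |

Six of the reported values lie slightly above our interval, where the exact energy is already negative. The two definitions of the transition need not coincide at finite $R$. A truncated basis also underestimates binding, but we have not tested whether this explains the difference.

The dependence on $N$ is now explicit:

$$
(N-1)\gamma_N=\sqrt{12\sqrt{2\pi}\,G_d\,\frac{N-1}{N+1}}-\sqrt{\frac8\pi}\,\frac{N-1}N+O(G_d^{-1/2}), \tag{11}
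$$

uniformly in $N\ge2$ and $R\ge3$. At leading order, the lowering of the threshold relative to mean-field theory is the factor $\sqrt{(N-1)/(N+1)}$, which comes from the binding energy of McGuire's soliton.

## IV. Borromean Droplets

**Result 2.** *Let $g>0$ and $3\le R\le\infty$. The strict inequality $\gamma_{N+1}<\gamma_N$ holds*

*(a) for $N=2$ and every $g$;*

*(b) for every $N\ge2$ if $g\ge6/5$;*

*(c) whenever $Ng\ge G_*$, where $G_*$ is an absolute constant.*

On the line, $E_{N+1}\le E_N\le0$, because particles can be moved far apart. For $\gamma_{N+1}<\gamma\le\gamma_N$ we thus have $E_2=\dots=E_N=0>E_{N+1}$. By the Hunziker–van Winter–Zhislin theorem [17], the essential spectrum of the relative motion starts at the lowest two-cluster energy, which is zero. Hence $E_{N+1}$ is the energy of a bound state that has no bound subsystem.

### A. Three-Body

Let $f>0$ be the zero-energy two-body solution at threshold. It is even and obeys $f''=[gU-\gamma\delta]f$. Take

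$$
\Psi=f(x_1-x_2)f(x_1-x_3)f(x_2-x_3).
$$

All pair terms cancel in $H_3\Psi$. With $F=f^2$, the three remaining cross terms give, per unit length,

$$
\langle\Psi,H_3\Psi\rangle=-\frac34J,\qquad J=\iint F'(x)F'(y)F(x-y)\,dx\,dy. \tag{12}
$$

Away from contact, $F''=2f'^2+2gUf^2>0$. We show that this forces $J>0$.

On a ring, the Fourier coefficients of $F$ at $k\ne0$ are

$$
F_k=\int_0^LF\cos kx\,dx=k^{-2}\int_0^LF''(1-\cos kx)\,dx>0 .
$$

Therefore $J=L^{-1}\sum_kk^2F_k^3>0$. This is a nonperturbative counterpart of the third-order coupling of Ref. [12].

On the line, the condition $\int_0^\infty xU<\infty$ lets us solve

$$
f(x)=1+g\int_x^\infty(y-x)U(y)f(y)\,dy\qquad(x\ge0)
$$

by iteration. The even extension is a bounded positive solution at $\gamma_*=-2f'(0^+)/f(0)$, so $\gamma_*\le\gamma_2$. We have

$$
F(x)=1+\int_0^\infty F''(a)(a-|x|)_+\,da,\qquad\int_{-\infty}^\infty F'=0 .
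$$

The quantity $(a-|x-y|)_+$ is the measure of the set of $z$ for which $[z,z+a]$ contains both $x$ and $y$. It follows that

$$
J=\int_0^\infty da\,F''(a)\int dz\,[F(z+a)-F(z)]^2>0 .
$$

The relative space is two-dimensional, so there are logarithmic cutoffs $\zeta\to1$ with $\int|\nabla\zeta|^2\to0$. Since $\Psi$ is bounded and $\Psi H_3\Psi$ is integrable, the energy of $\zeta\Psi$ tends to $-3J/4$.

In both geometries, a trial state has negative energy at a coupling no larger than $\gamma_2$. It still does at slightly smaller coupling, which proves (a).

### B. Every Particle Number

Let $g\ge6/5$ and $N\ge3$. Then $\Lambda_3>31.8$ and $\Lambda_N>14.17(N-1)$, so Result 1 applies to both $N$ and $N+1$. With $Y=N\gamma_N^-/\alpha$, squaring shows that $\gamma_{N+1}^+<\gamma_N^-$ is equivalent to

$$
Y^2-\frac{2Y}{N+1}>(N+1)\nu^2=9N-15+\frac{16}{N+1}. \tag{13}
$$

For $N=3$ we have $Y>4.3$. The left side exceeds $16.3$, and the right side equals $16$.

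For $N\ge4$ we have $6/\sqrt{N-1}<3.47$ and $\nu^2/(N-1)<1.62$. Hence

$$
Y^2+2Y=\Lambda_N-\nu^2>9(N-1)+6\sqrt{N-1},
$$

so $Y>3\sqrt{N-1}$. The left side of Eq. (13) then exceeds $9N-11.1$, while the right side is at most $9N-11.8$. Together with (a), this proves (b).

For $N\ge3$, the interval $(\gamma_{N+1}^+,\gamma_N^-]$ is an explicit Borromean window. For example, at $g=3$ the thresholds for $N=2,3,4,5$ lie approximately in

$$
4.58\text{–}4.74,\qquad4.13\text{–}4.25,\qquad3.78\text{–}3.87,\qquad3.50\text{–}3.57 .
$$

At $\gamma=3.7$, five bosons bind but two, three or four do not.

### C. Many-Body at Weak Dipolar Strength

For small $g$ the intervals (4) overlap, so we instead add one particle to the exact threshold state. By (b), we may assume $g<6/5$. Limits below refer to $Ng\to\infty$, uniformly in $g$ and $R$. In particular, $N\to\infty$.

Set $\gamma=\gamma_N$, $\Gamma=N\gamma$ and $\kappa^2=2NgU_0$. Result 1 gives

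$$
\Gamma\to\infty,\qquad gU_0=[1+o(1)]\frac{N\gamma^2}{12},\qquad\frac\kappa\Gamma\to\frac1{\sqrt6}.
$$

We first work on a ring. Write $q_{ij}=U(s_{ij})/U_0$, and let $\psi$ be the zero-energy ground state. Scale it so that $\phi=\sqrt{q_{12}}\,\psi$ has norm one. The quadratic form $\mathcal E\ge0$ of $H_N$ satisfies

$$
\mathcal E[M\psi]=\frac12\int|\nabla M|^2\psi^2+\mathcal E[\psi,M^2\psi] \tag{14}
$$

for real bounded Lipschitz $M$, and the last term vanishes. In particular, $\mathcal E[\phi]\le\alpha^2/4$.

*The state $\phi$ is a single cluster.* Apply Eqs. (7) and (8) to $\psi$ with $u=\frac\gamma2(1-\alpha r)_+$. Since $q\ge e^{-\alpha r}$, we have $u\le\gamma q/2$ and $-u'\le e\alpha\gamma q/2$. Also $\tau_{ijk}\le\gamma^2q_{ij}q_{ik}/4$. By the symmetry of $\psi$,

$$
0\ge gU_0-\frac{e\alpha\gamma}2-\frac{\gamma^2}4-\frac{(N-2)\gamma^2}{12}\langle q_{13}\rangle_\phi .
$$

Thus $\langle q_{13}\rangle_\phi\to1$. The function $1-U/U_0$ is increasing and subadditive, so $1-q_{ij}\le(1-q_{1i})+(1-q_{1j})$. The average of $\langle q_{ij}\rangle_\phi$ over all pairs therefore tends to one.

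*The cluster has size of order $1/\kappa$.* Let $n$ be the pair average of $\langle e^{-\kappa r_{ij}}\rangle_\phi$. Apply Eq. (7) to $\phi$ with $u=\frac\gamma{10}(4+e^{-\kappa r})(1-r)_+$, and bound the minimum in Eq. (8) by the mean. This gives

$$
\frac{\alpha^2}{2N(N-1)}\ge gU_0[1-o(1)]-\frac{\gamma\kappa n}{10}-\frac\gamma2-\frac{(N+1)\gamma^2}{12}\,\frac{16+9n}{25}.
$$

Dividing by $N\gamma^2/12$, we find

$$
n\ge\frac9{9+5\sqrt6}-o(1),\qquad\frac9{9+5\sqrt6}>0.42>\frac1{\sqrt6}. \tag{15}
$$

*The cluster binds another particle.* Let $K\ge e^{-\kappa r}$ be the Green function defined by $-K''+\kappa^2K=2\kappa\delta$. Denote the new coordinate by $z$ and take

$$
\Psi=\phi\chi,\qquad\chi(z)=\frac1N\sum_jK(z-x_j),\qquad\bar K=\frac1N\sum_j\chi(x_j).
$$

The repulsion felt by the new particle is at most $NgU_0=\kappa^2/2$. At fixed $x_1,\dots,x_N$, its energy is therefore at most

$$
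\frac12\int(\chi'^2+\kappa^2\chi^2)\,dz-\gamma\sum_j\chi(x_j)^2\le\kappa\bar K-\Gamma\bar K^2 .
$$

By Eq. (14), the energy of the other particles is at most

$$
\Big\langle\int\Big(\frac{\alpha^2}2\chi^2+\sum_j|\partial_j\chi|^2\Big)dz\Big\rangle_\phi=O(1/\kappa)+O(\kappa/N)=o(\Gamma).
$$

Equation (15) implies $\langle\bar K\rangle_\phi\ge(1-1/N)n>0.42$ for large $Ng$. Consequently,

$$
\langle\Psi,H_{N+1}\Psi\rangle\le\kappa\langle\bar K\rangle_\phi-\Gamma\langle\bar K\rangle_\phi^2+o(\Gamma)<0,
$$

which proves (c) on a ring.

On the line, no threshold eigenfunction is needed. Let $T$ and $V$ denote the kinetic and dipolar energies. At fixed $N$ and $g$, the definition of $\gamma_N$ supplies real symmetric $\psi_l\in H^1(\mathbb R^N)$ with $\langle C\rangle=1$ and $\mathcal E[\psi_l]\to0$. Both $T$ and $V$ are bounded. The trace inequality $\langle C\rangle\le\text{const}\,(V+\sqrt{TV})$ keeps $V$ away from zero, so we may rescale $\psi_l$ as above.

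We used Eq. (14) only with the last term $\mathcal E[\psi_l,B\psi_l]$, where $B=q_{12}$ or $B=q_{12}\int\chi^2dz$. In both cases $|B|+|\nabla B|\le\text{const}\,q_{12}$, so $\mathcal E[B\psi_l]$ is bounded. The Cauchy–Schwarz inequality for $\mathcal E$ then gives $\mathcal E[\psi_l,B\psi_l]\to0$. All three steps hold up to errors that vanish as $l\to\infty$, which completes the proof.

## V. Conclusions

We have located the droplet threshold of dipolar bosons for every particle number, on all rings with $R\ge3$ and on the line. For $G_d\ge3$ it lies in the closed-form interval (4), whose relative width is $O(1/G_d)$ uniformly in $N$. This extends the numerical results of Ref. [4] for $N\le5$ and explains their dependence on $N$.

We have also shown that the droplets are Borromean when they first appear. For $g\ge6/5$,

$$
\gamma_2>\gamma_3>\gamma_4>\cdots,
$$

so tuning the CI alone passes through a Borromean window for every $N\ge3$. At any weaker DDI, the same holds for the trimer and for all sufficiently large clusters.

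We have not evaluated $G_*$, and strict ordering remains open for $g<6/5$ with $3\le N<G_*/g$. All statements concern the one-dimensional Hamiltonian (1). In a real waveguide, transverse excitations will modify the thresholds once the droplet becomes as short as the transverse oscillator length.
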